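\documentclass{amsart}
\usepackage[T1]{fontenc}
\usepackage{lmodern}
\usepackage{amssymb}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}
\newtheorem{corollary}{Corollary}
\newtheorem{lemma}{Lemma}
\newtheorem{proposition}{Proposition}
\theoremstyle{remark}
\newtheorem{definition}{Definition}

\newcommand{\CC}{\mathbb{C}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\ZZ}{\mathbb{Z}}
\newcommand{\OO}{\mathcal{O}}
\newcommand{\fg}{\mathfrak{g}}
\newcommand{\fh}{\mathfrak{h}}
\newcommand{\fs}{\mathfrak{s}}
\newcommand{\ft}{\mathfrak{t}}
\DeclareMathOperator{\Ad}{Ad}
\DeclareMathOperator{\Hom}{Hom}

\title[Cartan geometries without compactness]{Holomorphic Cartan geometries and rational curves without compactness}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\begin{abstract}
We prove that a holomorphic Cartan geometry on a Zariski open subset of a tame complex manifold, for instance on any smooth algebraic variety, is lifted from an orbifold with no rational curves, up to a subset of codimension at least two.
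On an arbitrary complex manifold, the geometry drops along a bundle of flag varieties which contracts exactly the tame rational curves.
Compact examples, modelled on each flag variety of dimension at least three, show that tameness cannot be omitted.
\end{abstract}
\maketitle
\setcounter{tocdepth}{1}
\tableofcontents

\section{Introduction}

\subsection{Tameness}

By a \emph{rational curve} we mean a nonconstant holomorphic map from \(\PP^1\).
We call it \emph{ample} when all summands of the pulled back tangent bundle have positive degree.
A \emph{flag variety} is the quotient of a connected complex semisimple Lie group by a parabolic subgroup.
A \emph{Zariski open} set is the complement of a nowhere dense closed analytic subset.
It is \emph{big} if that subset has codimension at least two.

\begin{definition}
A rational curve in a complex manifold \(Z\) is \emph{tame} if it belongs to an irreducible component of \(\Hom(\PP^1,Z)\) with the following property: the members which meet any given compact set all lie in a single compact set, and have bounded area for a Hermitian metric.
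Otherwise the curve is \emph{wild}.
We call \(Z\) tame if it has no wild curves.
\end{definition}

For compact \(Z\), a curve which is tame in the sense of \cite{BM} is tame in this sense, because area is continuous on the Douady space.
Compact Fujiki manifolds are tame \cite{Fujiki78}.
So are K\"ahler manifolds with a plurisubharmonic exhaustion, since the area is constant in families and the exhaustion is constant on each curve.

Biswas and McKay \cite[Theorem 2]{BM} proved that a holomorphic Cartan geometry on a \emph{compact tame} manifold drops, along a bundle of flag varieties, to a manifold without rational curves.
We remove compactness, allow the geometry arbitrary singularities along an analytic subset, and find what remains true without tameness.

\subsection{The main theorem}

Cartan geometries, orbifolds and lifts are defined in section~\ref{sec:def}.
We always take the total space of a Cartan geometry to be connected.
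In section~\ref{sec:proof} we will prove:

\begin{theorem}\label{thm:main}
Suppose that \(M\) is a Zariski open subset of a connected tame complex manifold \(Z\), and that \(M\) has a holomorphic Cartan geometry with model \(X=G/H\).
Then there are a complex Lie group \(H'\) containing \(H\) as a closed subgroup, a morphism \(H'\to G\) with discrete kernel extending the inclusion of \(H\), and a holomorphic \(\fg,H'\)-geometry on an orbifold \(M'\), such that
\begin{enumerate}
\item \(M\), with its geometry, is a big open subset of the lift of \(M'\), and
\item \(M'\) contains no rational curves, and
\item \(F=H'/H\) is connected and simply connected and, unless it is a point, each of its finite subsets lies on an ample rational curve, and
\item the fibers of \(M\to M'\) are Zariski open subsets of finite quotients of \(F\), and are the same for all holomorphic Cartan geometries on \(M\), and
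\item the pairs of points lying in a common fiber form the intersection of \(M\times M\) with a closed analytic subset of \(Z\times Z\), and
\item if \(M=Z\), then \(H'\) is a closed subgroup of \(G\), \(F\) is a flag variety, \(M'\) is a manifold and \(M\) is the entire lift.
\end{enumerate}
\end{theorem}

The case of compact \(M=Z\) is the dropping theorem of \cite{BM}.
By compactification and resolution of singularities, Theorem~\ref{thm:main} applies to every smooth complex algebraic variety, and to the smooth locus of every irreducible compact K\"ahler or Moishezon space.
We assume nothing about the geometry near \(Z\setminus M\), not even that it is meromorphic, and the model need not be algebraic.

When \(M\ne Z\), the conclusions of (6) can fail.
We can delete a subset of codimension two from any example.
If a finite group \(\Gamma\) acts on \(\PP^n\) freely on a big open set, and \(M\) is the quotient of that set, then \(M'\) is a point with stabilizer \(\Gamma\).
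If \(M=X\) is the complement of a point in \(\PP^2\), then \(F=X\) is not compact.

\begin{corollary}\label{cor:singular}
Let \(X=G/H\) be a flag variety with \(H\) a maximal parabolic subgroup.
If the smooth locus of a normal projective variety \(W\) has a holomorphic Cartan geometry with this model and contains a rational curve, then \(W=\Gamma\backslash X\) for a finite subgroup \(\Gamma\subset G\), with the geometry induced from \(X\).
\end{corollary}

\subsection{Arbitrary complex manifolds}

The same argument gives a theorem with no hypothesis on the manifold.
We also prove it in section~\ref{sec:proof}.

\begin{theorem}\label{thm:any}
Suppose that \(M\) is a connected complex manifold which admits a holomorphic Cartan geometry.
Then there is a holomorphic bundle of flag varieties \(M\to M'\) over a complex manifold such that
\begin{enumerate}
\item a rational curve in \(M\) lies in a fiber just when it is tame, and
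\item \(M'\) contains no tame rational curves, and
\item every holomorphic Cartan geometry on \(M\), with any model \(G/H\), drops to one on \(M'\) with model \(G/H'\), for a closed subgroup \(H'\subset G\).
\end{enumerate}
\end{theorem}

So a single tame rational curve forces a drop, whatever the other rational curves do.
Moreover, the geometry drops along a bundle of flag varieties to a manifold without rational curves if and only if \(M\) is tame.

\subsection{Wild curves}

One would like to delete the word ``tame'' from these theorems.
For compact manifolds of dimension at most two one can, as they are all tame \cite[\S1.2]{BM}.
In section~\ref{sec:wild} we will prove that this fails for every flag variety model of higher dimension:

\begin{theorem}\label{thm:wild}
For every flag variety \(X=G/H\) of dimension at least three there is a compact complex manifold \(M\), with fundamental group \(\ZZ\) and a flat holomorphic Cartan geometry with that model, such that
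\begin{enumerate}
\item any two points of \(M\) lie on an ample rational curve, and
\item the geometry does not drop to a geometry modelled on \(G/H'\) for any \(H'\supsetneq H\), and all rational curves in \(M\) are wild.
\end{enumerate}
\end{theorem}

For manifolds with wild curves we obtain a foliation in place of a fibration (Proposition~\ref{prop:envelope}).
Its leaves can be dense.

\section{Definitions}\label{sec:def}

\subsection{Cartan geometries and orbifolds}

Groups, bundles, connections and maps are holomorphic unless we say otherwise.
Fix a complex Lie group \(G\) and a morphism \(H\to G\) with discrete kernel, so that \(\fh\subset\fg\).
A \emph{\(\fg,H\)-geometry} is a complex manifold \(E\) with a proper right \(H\)-action and a \(\fg\)-valued \(1\)-form \(\omega\) such that
\begin{enumerate}
\item \(\omega\) identifies each tangent space of \(E\) with \(\fg\),
\item \(r_h^*\omega=\Ad_h^{-1}\omega\) for \(h\in H\), and
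\item writing \(\vec A\) for the vector field with \(\omega(\vec A)=A\), the fields \(\vec A\) for \(A\in\fh\) are the generators of the action.
\end{enumerate}
Stabilizers are compact and discrete, hence finite, so the quotient \(M=[E/H]\) is an orbifold, possibly ineffective.
If \(H\subset G\) is closed and acts freely, then \(\pi\colon E\to M\) is a principal bundle over a manifold, and we have a \emph{Cartan geometry} with model \(X=G/H\).

If \(H\subset H'\) is closed, a \(\fg,H'\)-geometry \(E'\) is also a \(\fg,H\)-geometry, its \emph{lift}.
The map \([E'/H]\to[E'/H']\) is a bundle of orbifolds with fiber \(H'/H\).
A geometry isomorphic to the lift is said to \emph{drop} to \([E'/H']\).

A map \(\PP^1\to[E/H]\) is a principal \(H\)-bundle \(Q\to\PP^1\) together with an equivariant map \(u\colon Q\to E\).
It is a \emph{rational curve} if \(u(Q)\) is not a single orbit.
Thus the source of a rational curve has no orbifold points.

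We can always make \(E\) connected by passing to a component and replacing \(H\) by the open subgroup preserving it.
This convention is needed: on \(\PP^1\times\CC\), a structure group which interchanges the rulings of the model \(\PP^1\times\PP^1\) prevents dropping along one ruling.

\subsection{Connections}

The curvature \(\Omega=d\omega+\frac12[\omega,\omega]\) satisfies \(\Omega(\vec A,\cdot)=0\) for \(A\in\fh\).
On any principal \(H\)-bundle \(Q\), a \(\fg\)-valued \(1\)-form \(\eta\) which is equivariant and reproduces the generators of the action induces a connection \(\Ad_g^{-1}\eta+g^{-1}dg\) on \(Q\times^HG\).
In particular, a Cartan geometry gives a connection on \(E_G=E\times^HG\).

Since \(\omega\) is a parallelism, two maps from a connected manifold to \(E\) are equal if they agree at a point and pull \(\omega\) back to the same form.
We refer to this fact as \emph{uniqueness}.
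We also need a classical continuation principle, in the manner of \cite{Nomizu}.

\begin{lemma}\label{lem:continue}
Take two principal \(G\)-bundles with connection on a connected complex manifold \(N\).
A germ of isomorphism preserving the connections continues along every path in \(N\).
Such an isomorphism on a Zariski open set extends to \(N\).
If it matches up two given reductions to a closed subgroup, so do its continuations.
\end{lemma}

\begin{proof}
Suppose that the isomorphism is defined near a point \(x\) of a coordinate ball.
Parallel transport along the segments from \(x\) extends it holomorphically to the whole ball.
The rest follows from the identity theorem.
\end{proof}

\section{Developing chains of rational curves}\label{sec:develop}

Fix a Cartan geometry \(\pi\colon E\to M\) with model \(X=G/H\), and let \(n=\dim M\).
Take a map \(f\colon\PP^1\to M\), given by \(u\colon Q\to E\).
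The connection induced by \(u^*\omega\) is flat and has no monodromy.
So there is an \(H\)-equivariant map
\[
\delta\colon Q\to G,\qquad \delta^{-1}d\delta=u^*\omega,
\]
the \emph{development}, unique up to left translation.
It presents \(f^*TM\) as a quotient of the trivial bundle \(\fg\): the fiber under \(q\in Q\) is \(\fg/\Ad_{\delta(q)}\fh\).
Hence \(f^*TM\) is globally generated, as in \cite[Theorem 1]{BM}.
It follows that \(\Hom(\PP^1,M)\) is a manifold, and that evaluation at any point is a submersion.

A \emph{chain} is a sequence \(c=(f_1,\dots,f_k)\) of rational curves with \(f_i(\infty)=f_{i+1}(0)\).
It starts at \(f_1(0)\) and ends at \(f_k(\infty)\).
A point counts as a chain of length zero.
Chains of each length form a manifold, on which the start and the end are submersions to \(M\).

We regard \(c\) as a map from a nodal curve \(C\), given by \(u\colon Q_c\to E\).
For a frame \(e\in E\) over the start, the developments glue to a unique \(\delta\colon Q_c\to G\) taking the value \(1\) at that frame.
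If \(e'\) is a frame over the end, at which \(\delta\) has the value \(g\), we call \((e,g,e')\) a \emph{triple} of \(c\).

\begin{lemma}\label{lem:family}
In any holomorphic family of chains and triples,
\begin{equation}\label{eq:triple}
e'^*\omega=\Ad_g^{-1}e^*\omega+g^{-1}dg.
\end{equation}
\end{lemma}

\begin{proof}
The formula is compatible with concatenation, so it suffices to treat a family of single curves over a disc with coordinate \(t\).
Contract the pulled back curvature with \(\partial_t\) and restrict to a curve.
The result is a holomorphic \(1\)-form on \(\PP^1\) with values in a trivial bundle, so vanishes.
Thus the connection is flat on the product of \(\PP^1\) with the disc, and a single map \(\delta\) develops the whole family.
Now differentiate \(\delta(e')=\delta(e)g\).
\end{proof}

\begin{lemma}\label{lem:persist}
Take a chain \(u\colon Q_c\to E\), and a point \(q_0\in Q_c\) over the start.
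There is a holomorphic family of chains \(u_e\colon Q_c\to E\), defined for \(e\) near \(u(q_0)\) and containing \(u\), with \(u_e(q_0)=e\) and \(u_e^*\omega=u^*\omega\).
If \(\delta(q_0)=1\), then the maps \(\Phi_q(e)=u_e(q)\) satisfy
\[
\Phi_q^*\omega=\Ad_{\delta(q)}^{-1}\omega.
\]
\end{lemma}

\begin{proof}
Again it suffices to treat one curve.
On \(Q\times E\), the equation \(\omega=u^*\omega\) defines a distribution of rank \(\dim Q\).
It is invariant under the diagonal \(H\)-action and contains the tangent spaces to the orbits.
So it descends to a line field on the bundle \((Q\times E)/H\to\PP^1\), transverse to the fibers.
The map \(u\) gives a leaf which is a section.
This leaf is compact and simply connected, so the nearby leaves are sections too, and they give the maps \(u_e\).
All \(u_e\) have the same development, so the last formula follows from \eqref{eq:triple}.
\end{proof}

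Neither proof uses freeness of the action on \(E\), so both lemmas hold on orbifolds.

For a chain \(c\) and a frame \(e\) over its start, put
\[
\fs_c(e)=\sum_{q\in Q_c}\Ad_{\delta(q)}\fh\subset\fg.
\]

\begin{lemma}\label{lem:rank}
The infinitesimal deformations of \(c\) which vanish at the end take exactly the values \(\fs_c(e)/\fh\) at the start.
So the map sending a chain to its pair of endpoints has rank \(n+\dim\fs_c(e)/\fh\) at \(c\).
At each \(q\in Q_c\), the form \(u^*\omega\) has values in \(\Ad_{\delta(q)}^{-1}\fs_c(e)\).
\end{lemma}

\begin{proof}
Let \(\fs_i\) be the sum of the spaces \(\Ad_{\delta(q)}\fh\) along the \(i\)-th curve.
The global sections of \(f_i^*T^*M\) are the linear forms on \(\fg\) which kill \(\fs_i\).
So the kernel of the map from \(f_i^*TM\) to the trivial bundle \(\fg/\fs_i\) is the sum of the summands of positive degree.
This kernel contains the image of \(T\PP^1=\OO(2)\), which proves the last claim.
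It also follows that two vectors, over \(0\) and \(\infty\), are the values of one global section just when they agree in \(\fg/\fs_i\).
Going along the chain, the possible initial values of a section vanishing at the end are those in \(\fs_1+\dots+\fs_k\).
\end{proof}

\section{The Lie algebra of a family of rational curves}\label{sec:algebra}

Fix a union of connected components of the space of rational curves in \(M\).
In this section, chains are made of curves from these components only.
Each component is preserved by reparameterization, so we can truncate and reverse chains as well as concatenate them.
For \(e\in E\) let
\[
\fs(e)=\sum_c\fs_c(e)=\sum_{(e,g,e')}\Ad_g\fh,
\]
summing over the chains, or the triples, which start at \(e\).

A chain followed by its reverse has \((e,1,e)\) as a triple.
Concatenating finitely many of these, we find a chain \(c\) with triple \((e,1,e)\) and \(\fs_c(e)=\fs(e)\).
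Call it a \emph{full loop} at \(e\).

\begin{lemma}\label{lem:algebra}
For every \(e\in E\):
\begin{enumerate}
\item \(\fs(e)=\Ad_g\fs(e')\) for each triple \((e,g,e')\), and in particular \(\fs(eh)=\Ad_h^{-1}\fs(e)\) for \(h\in H\);
\item \(\fs(e)\subset\fs(e_1)\) for all \(e_1\) near \(e\);
\item \(\fs(e)\) is a Lie subalgebra of \(\fg\) containing \(\fh\);
\item \(\Omega(\vec A,\cdot)=0\) on all of \(E\), for each \(A\in\fs(e)\).
\end{enumerate}
\end{lemma}

\begin{proof}
Concatenation and reversal give (1).
Lemma~\ref{lem:persist}, applied to a full loop, gives (2).

For \(h\in H\) near \(1\), (1) and (2) give \(\fs(e)\subset\Ad_h^{-1}\fs(e)\), so \([\fh,\fs(e)]\subset\fs(e)\).
Apply this at \(e'\) and conjugate by \(g\) to find \([\Ad_g\fh,\fs(e)]\subset\fs(e)\), which proves (3).

For a triple \((e,g,e')\), Lemma~\ref{lem:persist} gives a local biholomorphism \(\Phi\) with \(\Phi^*\omega=\Ad_g^{-1}\omega\).
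Then \(\Phi^*\Omega=\Ad_g^{-1}\Omega\), and for \(A\in\Ad_g\fh\) the field \(\Phi_*\vec A\) is vertical.
So \(\Omega(\vec A,\cdot)\) vanishes near \(e\), hence everywhere.
\end{proof}

By (4), \([\vec A,\vec B]=\overrightarrow{[A,B]}\) for \(A\in\fs(e)\) and \(B\in\fg\).
So whenever \(\fs(e)\) is \(H\)-invariant, the subbundle \(E\times^H(\fs(e)/\fh)\subset TM\) is a foliation.

The \emph{rational envelope} of a point is the set of points joined to it by arbitrary chains of rational curves.

\begin{proposition}\label{prop:envelope}
Suppose that a connected complex manifold \(M\) has a Cartan geometry with connected structure group.
Then each rational envelope is an open subset of a leaf of some nonsingular holomorphic foliation of \(M\).
\end{proposition}

\begin{proof}
Use all rational curves, and take the foliation defined by \(\fs(e)\).
Along a chain from \(e\), the algebra \(\fs(u(q))\) has constant dimension, so is constant by Lemma~\ref{lem:algebra}(2).
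By Lemma~\ref{lem:rank} the chain stays in a leaf.
At any point of the envelope, deform a full loop while fixing its end.
By the same lemma, its start sweeps out a neighborhood in the leaf.
\end{proof}

\section{Compactifying the tame chains}\label{sec:chains}

From here to the end of section~\ref{sec:sections}, \(M\) is Zariski open in an arbitrary connected complex manifold \(Z\).
We use only those rational curves of \(M\) which are tame in \(Z\), and speak of \emph{tame chains}.
These curves form a union of connected components of \(\Hom(\PP^1,M)\), because that space is a smooth open subset of \(\Hom(\PP^1,Z)\).

A proper surjective map of irreducible complex spaces is \emph{Moishezon} if, over each relatively compact open set, it is bimeromorphic to a projective morphism.
We use the standard properties of these maps \cite[\S1]{Fujiki82}.
They include the projective and the generically finite maps, and are closed under composition.
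If \(T\to R\to Z\) are proper and surjective and \(T\to Z\) is Moishezon, then over any small ball \(B\subset Z\) the space \(R\) is bimeromorphic to a closed analytic subset of some \(B\times\PP^N\).
(For this last fact, send the general fibers of \(T\to R\) to their Chow points.)

\begin{lemma}\label{lem:compactify}
Each connected component \(T^\circ\) of the manifold of tame chains of a given length is Zariski open in a connected complex manifold \(T\), to which the start and the end extend as holomorphic maps \(p_0,p_1\colon T\to Z\), with \(p_0\) Moishezon.
\end{lemma}

\begin{proof}
For length zero take \(T=Z\).
By induction, suppose that we have such a manifold \(T_1\supset T_1^\circ\) for the chains with their last curve removed.
The last curve moves in a connected component \(\mathcal H\) of \(\Hom(\PP^1,M)\).

Consider the Barlet space \cite{Barlet} of \(1\)-cycles in \(\PP^1\times Z\) of degree one over \(\PP^1\).
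The cycles which have a vertical component, or which meet \(\PP^1\times(Z\setminus M)\), form a closed analytic subset.
The others are the graphs of maps to \(M\).
So \(\mathcal H\) is Zariski open in an irreducible component \(\overline{\mathcal H}\) of that space.
In turn, \(T^\circ\) is Zariski open in an irreducible component of
\[
\{(t,D,x)\in T_1\times\overline{\mathcal H}\times Z : (0,p_1(t))\in D,\ (\infty,x)\in D\}.
\]
Let \(T\) be a resolution of that component, isomorphic over \(T^\circ\).
Cycles of bounded area in a fixed compact set form a relatively compact family \cite{Bishop,Fujiki78}.
So tameness makes \(T\to T_1\) proper.
It is onto, being a submersion on \(T^\circ\).

It remains to see that \(T\to T_1\) is Moishezon.
We use jets, after Campana \cite{Campana81}.
Let \(V\to Z\) be the vector bundle whose fiber at \(x\) consists of the linear maps \(\mathfrak m_x/\mathfrak m_x^{\ell+1}\to\CC[z]/(z^{\ell+1})\).
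The \(\ell\)-jet at \(0\) of the last curve \(f\) defines a map \(T^\circ\to p_1^*V\) over \(T_1\).
For \(\ell>\deg f^*TM\) it is an immersion, since no nonzero section of \(f^*TM\) vanishes to order \(\ell\).

The closure in \(T\times\PP^1\times Z\) of the union of the graphs of the last curves is a modification of \(T\times\PP^1\), so \(\partial_z\) is a meromorphic vector field on it.
The start of the last curve gives a holomorphic section of this modification over \(T\times\{0\}\).
For a local coordinate \(w\) on \(Z\), the functions \(\partial_z^jw\) are meromorphic, and are holomorphic over \(T^\circ\).
So they restrict to meromorphic functions on the section.
The jet map is therefore a generically finite meromorphic map from \(T\) to the projective completion of \(p_1^*V\), as required.
\end{proof}

Choose \(e_0\in E\) so that \(\fh'=\fs(e_0)\) has the largest possible dimension, and let \(r=\dim\fh'/\fh\).
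From now on \(T^\circ\subset T\) is the component containing a chosen full loop at \(e_0\).
Put
\[
R=(p_0,p_1)(T)\subset Z\times Z.
\]
This is an irreducible closed analytic set, proper over the first factor.
By Lemma~\ref{lem:rank} it has dimension \(n+r\).

\begin{lemma}\label{lem:constant}
The algebra \(\fh'\) is \(H\)-invariant, and \(\fs(e)\subset\fh'\) for all \(e\in E\).
The foliation \(\mathcal F=E\times^H(\fh'/\fh)\) is tangent to all tame curves, and does not depend on the choice of Cartan geometry.
\end{lemma}

\begin{proof}
Let \(M_0\subset M\) be the open set over which \(\dim\fs(e)=\dim\fh'\).
Since \(p_0\) is proper and \(T\setminus T^\circ\) is analytic of smaller dimension, \(p_0(T^\circ)\) contains a Zariski open set \(M_1\subset M\).
The chains at which \((p_0,p_1)\) has rank less than \(n+r\) form a proper analytic subset of \(T^\circ\).
It contains the whole fiber of the submersion \(p_0\colon T^\circ\to M\) over any point outside \(M_0\).
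So \(M_1\setminus M_0\) is locally contained in proper analytic subsets of \(M_1\).
It follows that \(\pi^{-1}M_0\) is connected and dense in \(E\).

By Lemma~\ref{lem:algebra}(2), \(\fs(e)\) is locally constant on \(\pi^{-1}M_0\), so equals \(\fh'\) there, and lies in \(\fh'\) everywhere.
Invariance follows from Lemma~\ref{lem:algebra}(1).
Lemma~\ref{lem:rank} gives the tangency.
It also describes \(M_0\) and \(\mathcal F|_{M_0}\) purely in terms of deformations of tame chains.
\end{proof}

\section{The new structure group acts meromorphically}\label{sec:meromorphic}

\subsection{The local action}

The algebra \(\fh'\) defines a \(G\)-invariant foliation of \(X\).
The preimage in \(G\) of the leaf through the base point is an immersed Lie subgroup with Lie algebra \(\fh'\).
Let \((F,o)\) be the universal covering of that leaf.
Let \(H'\) be the group of pairs consisting of an element of this subgroup and a lift of its action to \(F\).
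Then \(H'\to G\) has discrete kernel, the stabilizer of \(o\) is \(H\), and \(F=H'/H\).

On a tame chain, \(u^*\omega\) has values in \(\fh'\).
So from now on we develop tame chains to \(H'\) instead of \(G\), which does not affect \eqref{eq:triple}.
Write \(\bar\delta\colon C\to F\) for the quotient of \(\delta\colon Q_c\to H'\).

On \(E\times H'\), with points \((e,s)\), put
\[
\theta=\Ad_s^{-1}\omega+s^{-1}ds.
\]
A \emph{solution} is a map \(a\) from an open subset of \(E\times H'\) to \(E\) with \(a^*\omega=\theta\).
By uniqueness, a germ of solution is determined by its value.
The germ of \(\pi a\) descends to a germ on \(E\times F\), and the solution \(a(e,sh^{-1})h\), for \(h\in H\), induces the same germ there.
The map \((e,s)\mapsto(\pi e,\pi a(e,s))\) has rank \(n+r\).

By Lemma~\ref{lem:algebra}(4), the fields \(\vec A\) for \(A\in\fh'\) generate a local right action of \(H'\) under which \(\omega\) is equivariant.
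This local action is a solution \(a_0\), defined near \(E\times\{1\}\), with \(a_0(e,1)=e\).
Let \(\alpha_0\) be the induced map to \(M\), defined near \(E\times\{o\}\).

Let \(\mathcal E\to E\times F\) be the Riemann domain of all meromorphic continuations of \(\alpha_0\) as a map to \(Z\).
It is a connected Hausdorff manifold whose points are germs.
We identify a neighborhood of \(E\times\{o\}\) with the open set of germs of \(\alpha_0\) in \(\mathcal E\).

\begin{lemma}\label{lem:lift}
For each tame chain and each frame \(e\) over its start, the map \((e,\bar\delta)\colon C\to E\times F\) lifts to \(\mathcal E\), starting at the germ of \(\alpha_0\).
The germ under \(q\in Q_c\) is induced by a solution with \(a(e,\delta(q))=u(q)\).
For all \((e,y)\) near \((e_0,o)\), the germ of \(\alpha_0\) at \((e,y)\) is the end of such a lift, of a chain in \(T^\circ\).
\end{lemma}

\begin{proof}
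With \(\Phi_q\) as in Lemma~\ref{lem:persist}, the formula
\[
a_q(e_1,s)=a_0\bigl(\Phi_q(e_1),\delta(q)^{-1}s\bigr)
\]
defines a solution near \((e,\delta(q))\) with value \(u(q)\).
By uniqueness, \(a_q(e,\delta(q'))=u(q')\) for \(q'\) near \(q\), so \(a_{q'}\) is a germ of \(a_q\).
The induced germs on \(E\times F\) depend only on the point of \(C\), and give the lift.

Now take the manifold of all chains near the full loop, together with triples \((e,s,e')\) near \((e_0,1,e_0)\).
On it, the map \((e,e')\) has rank
\[
n+r+2\dim H=\dim(E\times H').
\]
By \eqref{eq:triple}, the differentials of \((e,e')\) and \((e,s)\) have the same kernel, so \((e,s)\) is a submersion.
By \eqref{eq:triple} and uniqueness, \(e'=a_0(e,s)\).
So the germ at the end of the lift is that of \(\alpha_0\).
\end{proof}

In particular \((\pi e,\alpha_0(e,y))\in R\) near \((e_0,o)\).
By the identity theorem, every germ in \(\mathcal E\) gives in this way a meromorphic map to \(R\), of generic rank \(\dim R\).

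\subsection{Meromorphic continuation}

Let \(p\colon Y=E\times^HF\to M\).
The point \(o\) gives a section, which we write as \(M\subset Y\).

\begin{proposition}\label{prop:meromorphic}
The map \(\alpha_0\) extends to \(E\times F\), and descends to a meromorphic map \(\alpha\colon Y\dashrightarrow Z\).
\end{proposition}

\begin{proof}
Over a small ball \(B\subset M\), the space \(R\) is bimeromorphic to a closed analytic subset of \(B\times\PP^N\).
So maps to \(R\) over \(B\), of generic rank \(\dim R\), are given by meromorphic functions.
By Levi's theorem they extend from Hartogs figures to polydiscs.
By the theorem of Oka and Docquier--Grauert \cite{DG}, the domain \(\mathcal E\) is therefore locally Stein over \(E\times F\).

Following Hirschowitz \cite{Hirschowitz}, we measure the distance to its boundary along vector fields.
Each \(A\in\fh'\) gives a complete vector field on \(E\times F\), through the action on \(F\), and so a vector field on \(\mathcal E\).
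Let \(d_A(\xi)\in(0,\infty]\) be the radius of the largest disc of complex times about \(0\) on which its flow from \(\xi\in\mathcal E\) exists.
For a ball \(U\subset\mathcal E\), pull \(\mathcal E\) back by the flow map \(U\times\CC\to E\times F\).
The result is a pseudoconvex Riemann domain over \(U\times\CC\), and \(d_A\) is its boundary distance in the last coordinate along \(U\times\{0\}\).
Hence \(-\log d_A\) is plurisubharmonic on \(\mathcal E\), or identically \(-\infty\).

It follows that \(d_A\) is constant on connected compact curves.
By Lemma~\ref{lem:lift}, \(d_A(e,y)=d_A(e,o)\) for all \((e,y)\) near \((e_0,o)\).
Suppose that this number \(d\) is finite at such a point.
Then the flow from that point exists on the disc of radius \(d\) around every sufficiently small time.
These discs cover a disc of radius larger than \(d\) about \(0\), a contradiction.
So \(d_A=\infty\) on an open set, and hence on all of \(\mathcal E\).

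All of these vector fields are thus complete on \(\mathcal E\).
By \cite{Palais}, the simply connected group with Lie algebra \(\fh'\) acts on \(\mathcal E\), covering its action on \(F\).
Since \(F\) is simply connected, the stabilizer of \(o\) in that group is connected, and so fixes the germ \(\xi_e\) of \(\alpha_0\) at \((e,o)\).
Therefore \((e,so)\mapsto s\xi_e\) is a section of \(\mathcal E\to E\times F\), that is, a meromorphic extension of \(\alpha_0\).

By uniqueness, \(a_0(eh,h^{-1}sh)=a_0(e,s)h\) for \(h\in H\) and \(s\) near \(1\).
So the extension is \(H\)-invariant and descends to \(Y\).
\end{proof}

\subsection{The domain of the action}

Let \(Y^\circ\subset Y\) be the Zariski open set on which \(\alpha\) is holomorphic with values in \(M\).
It contains the section \(M\) and, by Lemma~\ref{lem:lift}, the developments of all tame chains.
Let \(\mathcal D\subset E\times H'\) be its preimage.

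\begin{lemma}\label{lem:big}
The set \(Y^\circ\) is big.
There is a solution \(a\colon\mathcal D\to E\) which covers \(\alpha\), extends the germ of \(a_0\), and satisfies \(a(eh,h^{-1}sk)=a(e,s)k\) for \(h,k\in H\).
\end{lemma}

\begin{proof}
Suppose that a hypersurface \(\Delta\subset E\times F\) lies over \(Y\setminus Y^\circ\).
Write one of its points as \((e,so)\), with \(s\) in the identity component of \(H'\).
Take the development \(\bar\delta\) of any tame chain from \(e_0\).
The chain \((e_0,\bar\delta)\) misses \(\Delta\), and is homotopic to \((e,s\bar\delta)\).
So \(\OO(\Delta)\) has degree zero on every component of \((e,s\bar\delta)\).
As this chain starts in \(\Delta\), it lies in \(\Delta\).
By Lemma~\ref{lem:lift}, the ends of these chains fill an open subset of \(\{e\}\times F\).
Hence \(\{e\}\times F\subset\Delta\), contradicting \((e,o)\notin\Delta\).

The form \(\theta\) descends to the principal \(H\)-bundle \(P=E\times^HH'\to Y\).
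It induces on \(P\times^HG=p^*E_G\) the pulled back connection.
A solution of the required kind is the same as an isomorphism \(p^*E_G\to\alpha^*E_G\) over \(Y^\circ\) which preserves connections and takes \(P\) to \(\alpha^*E\).
Near the section \(M\), one is given by \(a_0\).
Since \(Y^\circ\) is big and \(F\) is simply connected, \(\pi_1(Y^\circ)=\pi_1(Y)=\pi_1(M)\).
So the continuation given by Lemma~\ref{lem:continue} is single valued.
\end{proof}

\begin{lemma}\label{lem:graph}
If \((y,m)\) lies in the graph of \(\alpha\) and \(m\in M\), then \(y\in Y^\circ\).
\end{lemma}

\begin{proof}
Resolve the graph, obtaining a manifold \(N\), a modification \(\mu\colon N\to Y\) and a holomorphic map \(\tilde\alpha\colon N\to Z\).
By Lemma~\ref{lem:continue}, the isomorphism \(\mu^*P\cong\tilde\alpha^*E\) given by \(a\) extends over \(\tilde\alpha^{-1}M\), and still identifies \(\theta\) with \(\omega\).
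So \(d\tilde\alpha\) vanishes on the kernel of \(d\mu\) there.
Hence \(\tilde\alpha\) is locally constant on \(\mu^{-1}(y)\cap\tilde\alpha^{-1}M\).

The points of \(\mu^{-1}(y)\) which map to \(m\) therefore form a nonempty open and closed subset of this connected fiber.
So the graph has just one point over \(y\).
Since \(Y\) is smooth, \(\alpha\) is holomorphic at \(y\), with value \(m\).
\end{proof}

\section{Completing the action}\label{sec:proper}

\begin{proposition}\label{prop:proper}
The map \(\beta=(p,\alpha)\colon Y^\circ\to M\times M\) is a proper immersion, with image \(R_M=R\cap(M\times M)\).
\end{proposition}

\begin{proof}
The map \(\beta\) has rank \(n+r=\dim Y\) everywhere, as it comes from a solution.
Its image lies in the irreducible set \(R_M\), which has the same dimension.
Take a resolution \(\nu=(\nu_0,\nu_1)\colon N\to R_M\), and a smooth Zariski open set \(N_1\subset R_M\) over which \(\nu\) is an isomorphism.
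Then \(\beta^{-1}N_1\) is connected and dense in \(Y^\circ\), and \(\beta\) is a local biholomorphism from it to \(N_1\).
Let \(\rho\) be a germ of its inverse.

We claim that \(\rho\) continues along every path in \(N\), as a map to \(Y\).
On the domain of \(\rho\), the solution \(a\) gives an isomorphism \(\nu_0^*E_G\cong\nu_1^*E_G\) preserving connections.
It turns the reduction \(\nu_1^*E\) into a section \(\bar\rho\) of \(\nu_0^*(E\times^HX)\), which is the image of \(\rho\) under \(F\to X\).
By Lemma~\ref{lem:continue}, \(\bar\rho\) continues along every path.
In a trivialization of \(\nu_0^*E\) over a ball, \(\bar\rho\) is a map to \(X\).
By the identity theorem it remains tangent to the foliation defined by \(\fh'\).
So it stays in the leaf covered by \(F\), and lifts to \(F\).
This proves the claim.

The continuations form a connected covering space \(N'\to N\), with a map \(\rho\colon N'\to Y\) such that \(p\rho=\nu_0\) and \((\rho,\nu_1)\) lies in the graph of \(\alpha\).
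By Lemma~\ref{lem:graph}, \(\rho\) has values in \(Y^\circ\), and \(\beta\rho=\nu\).
Over \(N_1\), the map \(\rho\) is injective, since a germ of inverse of \(\beta\) is determined by its value.
Its image is open and closed in \(\beta^{-1}N_1\), since \(N'\to N\) is a covering.
So \(\beta^{-1}N_1\to N_1\) is a connected covering, of the same degree as \(N'\to N\).

We show that this degree is finite.
The end of the development of a chain defines a map \(\tau\colon T^\circ\to Y^\circ\), and \(\beta\tau=(p_0,p_1)\) by Lemma~\ref{lem:lift}.
Let \(T\to\tilde R\to R\) be the Stein factorization.
The general fiber of \(T\to\tilde R\) is a connected manifold, which meets \(T^\circ\) in a Zariski open subset.
On that subset \(\tau\) is constant, because \(\beta\) has discrete fibers.
After shrinking \(N_1\), the map \(\tau\) thus descends to a map of coverings \(\tilde R|_{N_1}\to\beta^{-1}N_1\).
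The first covering is finite and the second is connected, so the second is finite.

Hence \(\beta\rho\colon N'\to R_M\) is proper and onto.
So \(\rho\colon N'\to Y^\circ\) is proper, and is onto because its image is dense.
Therefore \(\beta\) is proper.
\end{proof}

\begin{proposition}\label{prop:drop}
The geometry \(E\) is an \(H\)-invariant big open subset of a \(\fg,H'\)-geometry \(E'\), and meets every \(H'\)-orbit.
The fibers of \(M\to M'=[E'/H']\) are the leaves of \(\mathcal F\), and are Zariski open subsets of finite quotients of \(F\).
Two points lie in the same fiber just when they form a point of \(R_M\).
\end{proposition}

\begin{proof}
Let \(\mathcal A\subset E\times H'\times E\) be the graph of \(a\).
The group \(H\times H\) acts on it by \((e,s,e')\mapsto(eh,h^{-1}sk,e'k)\), and \(\mathcal A\) is the pullback of the bundle \(E\times E\to M\times M\) by \(\beta\).
So \(\mathcal A\to E\times E\) is proper, and \(\mathcal A\) is a closed submanifold of \(E\times H'\times E\).

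We claim that
\begin{align*}
(e,s,e')\in\mathcal A&\ \Longrightarrow\ (e',s^{-1},e)\in\mathcal A,\\
(e,s,e'),\ (e',t,e'')\in\mathcal A&\ \Longrightarrow\ (e,st,e'')\in\mathcal A.
\end{align*}
The conclusions are closed analytic conditions, unaffected by changes of frame.
They hold on nonempty open sets, because \(a_0\) is a local action.
Up to changes of frame, the hypotheses are parameterized by the manifolds \(Y^\circ\) and \(Y^\circ\times_MY^\circ\).
The first is connected.
So is the second: it submerses onto the first, with fibers which are nonempty Zariski open subsets of \(F\).
The claim follows.

Now we apply the construction of Palais \cite{Palais}.
Let \(E'\) be the quotient of \(E\times H'\) by the equivalence relation
\[
(e,st)\sim(a(e,s),t),\qquad (e,s)\in\mathcal D,\ t\in H'.
\]
The injections \(E\to E'\), \(e\mapsto[e,t]\), are charts, with transition maps \(a(\cdot,s)\).
In these charts \(E\times H'\to E'\) is a submersion.
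The relation is closed, so \(E'\) is a Hausdorff complex manifold.

The group \(H'\) acts on \(E'\) through the second factor.
The form \(\theta\) descends to \(E'\), where it equals \(\Ad_t^{-1}\omega\) in the chart labelled by \(t\), and it satisfies the three axioms of a \(\fg,H'\)-geometry.
For compact sets \(K,K'\subset E\), the set of \(s\) for which \(Ks\) meets \(K'\) is compact, since \(\mathcal A\to E\times E\) is proper.
Any compact subset of \(E'\) is covered by finitely many translates of compact subsets of \(E\).
So the action is proper.

The chart \(t=1\) embeds \(E\) equivariantly for \(H\).
The preimage of \(E\) in \(E\times H'\) is the big open set \(\mathcal D\), so \(E\) is big in \(E'\).
The fiber of \(M\to M'\) through \(m=\pi(e)\) is the image under \(\alpha\) of \(Y^\circ\cap p^{-1}(m)\).
It is the quotient of this Zariski open subset of \(F\) by the finite stabilizer of \(e\) in \(H'\).
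In particular it is connected, and so is a leaf of \(\mathcal F\).
The last assertion follows from Proposition~\ref{prop:proper}.
\end{proof}

\section{Rational curves in homogeneous bundles}\label{sec:sections}

We have to lift rational curves from \(M'\) to \(M\).
For bundles with projective rationally connected fibers one could use \cite{GHS}.
Our fiber \(F\) need not be compact, and we have not given it an algebraic structure, so we construct sections from the group action.
In this section we suppose that \(F\) is not a point.

We use a standard fact of deformation theory.
Take a proper flat family of nodal curves over a disc, and a holomorphic bundle of manifolds over its total space.
Take a section over the central curve, with normal bundle \(\mathcal N\), and smooth points \(z_1,\dots,z_k\) of that curve, where \(k\ge0\).
If \(H^1(\mathcal N(-\sum z_i))=0\), then the section extends to the nearby curves, with any prescribed holomorphic variation of its values at the marked points.
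See \cite[II.1 and II.7]{Kollar96}; the same obstruction calculation applies to the relative Douady space.

\begin{lemma}\label{lem:ample}
Every finite subset of \(F\) lies on an ample rational curve.
\end{lemma}

\begin{proof}
Take the development \(\bar\delta\colon C\to F\) of the full loop at \(e_0\).
The spaces \(\Ad_{\delta(q)}\fh\) span \(\fh'\), so \(H^0(C,\bar\delta^*T^*F)=0\).
As \(TF\) is globally generated, we can smooth this chain.
By semicontinuity, \(T^*F\) has no nonzero sections on the resulting rational curve, which is therefore ample.

Deforming an ample curve with one point fixed moves any other point through an open set.
By homogeneity and connectedness, any finite set then lies on a chain of ample curves.
Replace each curve by a branched cover of high degree, so that the given points are images of smooth points \(z_i\) and the twist of \(TF\) by \(-\sum z_i\) is globally generated on each component.
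Its first cohomology then vanishes, and we can smooth the chain while fixing those points.
\end{proof}

Let \(S\) be the identity component of \(H'\), and write \(F=S/J\).
The group \(J\) is connected, as \(F\) is simply connected.
A \emph{cocharacter} is a morphism \(\lambda\colon\CC^*\to S\).
Every continuous morphism from the unit circle to \(S\) extends to a cocharacter.
Let \(Q_\lambda\to\PP^1\) be the \(S\)-bundle induced by \(\lambda\) from the frame bundle of \(\OO(1)\).

\begin{lemma}\label{lem:degenerate}
Every principal \(S\)-bundle \(Q\to\PP^1\) belongs to a holomorphic family \(Q^t\), \(t\in\CC\), with \(Q^t\cong Q\) for \(t\ne0\) and \(Q^0\cong Q_\lambda\) for some cocharacter \(\lambda\).
\end{lemma}

\begin{proof}
A bundle on \(\PP^1\) with connected semisimple structure group reduces to a Cartan subgroup \cite{Grothendieck}.
Applying this to the quotient of \(S\) by its radical, we reduce \(Q\) to a connected solvable group \(B\).
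It is trivial on both affine charts \cite{Grauert}, so has a clutching function \(\CC^*\to B\).
A maximal compact subgroup of \(B\) is a torus, and carries its fundamental group.
So the clutching function has the form \(\lambda(z)b(z)\), where \(\lambda\) is a cocharacter of \(B\) and \(b\) lifts to the universal covering group \(B_0\).
Thus \(Q\) is induced from a bundle with group \(\CC^*\ltimes B_0\), whose associated \(\CC^*\)-bundle is that of \(\OO(1)\).

Let \(U\subset B_0\) be the connected subgroup whose Lie algebra is the sum of the negative weight spaces of \(\CC^*\).
Let \(B_0\supset B_1\supset\dots\) be the derived series, and put \(L_i=\CC^*\ltimes UB_i\).
Connected Lie subgroups of \(B_0\) are closed and simply connected.
So \(L_i/L_{i+1}\) is the quotient of the vector space \(B_i/B_{i+1}\) by its negative weight spaces, and \(L_i\) acts on it by affine maps.

The linear parts of these maps preserve the increasing filtration by weights, and act on its graded pieces through \(\CC^*\).
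Given a reduction to \(L_i\), the associated affine bundle is therefore modelled on an iterated extension of line bundles \(\OO(k)\) with \(k\ge0\).
Such a vector bundle has no first cohomology, so the affine bundle has a section, and we can reduce to \(L_{i+1}\).

Eventually we reach \(\CC^*\ltimes U\).
Conjugation by \(t^{-1}\in\CC^*\) extends holomorphically to \(t=0\) as the projection of this group onto \(\CC^*\).
Apply these endomorphisms to the transition functions.
\end{proof}

\begin{lemma}\label{lem:cocharacter}
Every cocharacter of \(S\) has a positive power which is a product of commuting cocharacters, each with a fixed point in \(F\).
\end{lemma}

\begin{proof}
Choose maximal compact subgroups \(K_J\subset K\) of \(J\subset S\), and maximal tori in them, with Lie algebras \(\ft_J\subset\ft\).
After conjugation, the given cocharacter comes from \(\ft\).
Cocharacters from \(\ft_J\) fix \(o\), so their conjugates under the Weyl group of \(K\) have fixed points too.
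As \(\ft_J\) is a rational subspace, it suffices to prove that its Weyl conjugates span \(\ft\).

Write \(\ft=\mathfrak z\oplus\bigoplus\ft_j\), according to the center and the simple factors of \(K\).
The Weyl group acts trivially on \(\mathfrak z\), and the \(\ft_j\) are distinct nontrivial irreducible representations.
So we need only show that \(\ft_J\) projects onto \(\mathfrak z\), and nontrivially to each \(\ft_j\).
The first holds because \(\pi_1(K)\otimes\mathbb R=\mathfrak z\), and \(\pi_1(K_J)\to\pi_1(K)\) is onto since \(F\) is simply connected.

The semisimple part of the Lie algebra of \(K\) is a compact form of a Levi subalgebra of \(\fh'\).
So each \(j\) corresponds to a simple adjoint quotient \(S\to S_j\), which kills \(\mathfrak z\) and the other simple factors.
Suppose that \(\ft_J\) maps to zero there.
Then \(K_J\) has trivial image in \(S_j\), and hence so does a Levi subgroup of \(J\).
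So \(J\) maps into a Borel subgroup \(B\subset S_j\), and \(\pi_1(J)\to\pi_1(B)\) is zero.
Since \(\pi_2(S_j/B)\) injects into \(\pi_1(B)\), the surjection \(F\to S_j/B\) is zero on \(\pi_2\).
Its target is projective, so it contracts every rational curve, contradicting Lemma~\ref{lem:ample}.
\end{proof}

\begin{proposition}\label{prop:section}
Every principal \(H'\)-bundle on \(\PP^1\) admits a reduction to \(H\), after pulling back by \(z\mapsto z^d\) for some \(d\ge1\).
\end{proposition}

\begin{proof}
The bundle reduces to \(S\), since \(\PP^1\) is simply connected.
Degenerate it to \(Q_\lambda\) by Lemma~\ref{lem:degenerate}.
By Lemma~\ref{lem:cocharacter}, write \(\lambda^d=\lambda_1\cdots\lambda_k\), where the \(\lambda_i\) commute and \(\lambda_i\) fixes \(y_i\in F\).
After pulling the family back by \(z\mapsto z^d\), its central member is \(Q_{\lambda^d}\).
It suffices to find a section of \(Q_{\lambda^d}\times^SF\) whose normal bundle has no first cohomology, since such a section extends to nearby members.

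Pick distinct points \(z_1,\dots,z_k\in\CC\).
Using \(\OO(1)\cong\OO(z_i)\), a section is a map \(c\colon\PP^1\setminus\{z_1,\dots,z_k\}\to F\) for which \(\lambda_i(z-z_i)c(z)\) extends holomorphically across \(z_i\), for each \(i\).
Let \(\ell\) exceed the absolute values of all weights of all \(\lambda_i\) on \(\fh'\).
Take an ample rational curve through the points \(y_i\).
Precompose it with a suitable self map of \(\PP^1\), of degree at least \(k\ell\), to get a curve \(c\) which takes the value \(y_i\) at \(z_i\) to order at least \(\ell\).

Near \(z_i\) we can write \(c(z)=\exp(v(z))y_i\), where \(v\) has values in \(\fh'\) and vanishes to order at least \(\ell\).
Then
\[
\lambda_i(z-z_i)c(z)=\exp\bigl(\Ad_{\lambda_i(z-z_i)}v(z)\bigr)y_i
\]
is holomorphic at \(z_i\), so \(c\) is a section.
Varying \(v\) in this formula shows that the normal bundle contains \(c^*TF(-\ell\sum z_i)\) as a subsheaf of full rank.
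All summands of \(c^*TF\) have degree at least \(k\ell\).
So this subsheaf has no first cohomology, and neither does the normal bundle.
\end{proof}

\section{Proof of the main theorem}\label{sec:proof}

\begin{lemma}\label{lem:flag}
In Proposition~\ref{prop:drop}, suppose that \(M=Z\).
Then \(F\) is a flag variety, \(E'=E\), and \(H'\) is a closed subgroup of \(G\) acting freely on \(E\).
\end{lemma}

\begin{proof}
Lemma~\ref{lem:graph} gives \(Y^\circ=Y\), so \(E'=E\).
By Proposition~\ref{prop:proper}, \(Y\to R\) is finite.
The general fiber of \(R\to M\) is compact and Moishezon, hence so is \(F\).
A compact homogeneous Moishezon manifold is projective \cite{GR}, and so is the product of a flag variety and an abelian variety \cite{BR}.
Being simply connected, \(F\) is a flag variety.

Every automorphism of a flag variety has a fixed point, by the holomorphic Lefschetz formula.
So the covering of the leaf in \(X\) by \(F\) is trivial.
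Thus \(H'\) is the preimage in \(G\) of a compact submanifold of \(X\), and is closed.

Suppose that \(s\in H'\) fixes \(e\in E\).
It also fixes some point \(tH\in F\).
Then \(t^{-1}st\) lies in \(H\) and fixes \(et\), so \(s=1\).
\end{proof}

We now prove Theorem~\ref{thm:main}.

\begin{proof}
All rational curves in \(M\) are tame in \(Z\).
Items (1), (4) and (5) follow from Proposition~\ref{prop:drop} and Lemma~\ref{lem:constant}.
Item (3) is Lemma~\ref{lem:ample}, and item (6) is Lemma~\ref{lem:flag}.

For (2), suppose that \(M'\) contains a rational curve.
By Proposition~\ref{prop:section}, after a branched covering its bundle reduces to \(H\); if \(F\) is a point there is nothing to reduce.
We get a principal \(H\)-bundle \(Q\to\PP^1\) and an equivariant map \(u\colon Q\to E'\).
Since the curve in \(M'\) is not constant, \(u^*\omega\) does not take all of its values in \(\fh'\).

Apply Lemma~\ref{lem:persist} on the orbifold \([E'/H]\).
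It gives maps \(u_e\), for \(e\) in an open set \(U\), with \(u_e^*\omega=u^*\omega\), for which \(Q\times U\to E'\) is a submersion.
The preimage of \(E'\setminus E\) descends to an analytic subset of \(\PP^1\times U\) of codimension at least two, which cannot project onto \(U\).
So some \(u_e\) has image in \(E\).
It is a rational curve in \(M\) not tangent to \(\mathcal F\), contradicting Lemma~\ref{lem:constant}.
\end{proof}

Next we prove Theorem~\ref{thm:any}.

\begin{proof}
Take \(Z=M\).
Proposition~\ref{prop:drop} and Lemma~\ref{lem:flag} give a drop along a bundle of flag varieties.
By Lemma~\ref{lem:constant}, its fibers contain all tame curves and do not depend on the geometry.

Conversely, in any bundle of flag varieties, a rational curve in a fiber is tame.
Indeed, its deformations stay in fibers, since a deformation of a constant map from \(\PP^1\) is constant.
They also have fixed anticanonical degree, and therefore bounded area over each compact subset of the base.
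This proves (1) and (3).

For (2), apply the construction to \(M'\), obtaining a drop \(M'\to M''\) with group \(H''\).
The fiber \(H''/H\) of \(M\to M''\) is a bundle of flag varieties over a flag variety.
So it is a compact simply connected homogeneous manifold with nonzero Euler characteristic.
Every compact homogeneous complex manifold is a bundle over a flag variety with parallelizable fibers \cite{BR}, so \(H''/H\) is itself a flag variety.
The rational curves in the fibers of \(M\to M''\) are therefore tame, and so are contracted by \(M\to M'\).
They connect those fibers.
Hence \(M''=M'\), and \(M'\) has no tame rational curve.
\end{proof}

Finally we prove Corollary~\ref{cor:singular}.

\begin{proof}
Apply Theorem~\ref{thm:main} to the smooth locus \(M\), inside a resolution of \(W\).
There is a rational curve, so \(\fh'\ne\fh\), and by maximality \(\fh'=\fg\).
Hence \(F=X\), \(H'=G\), and \(E'\) is a single orbit \(\Gamma\backslash G\) with \(\Gamma\) finite.
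So \(M=\Gamma\backslash X^\circ\) for a big open set \(X^\circ\subset X\).

Pull back a very ample line bundle from \(W\) to \(X^\circ\).
By the Remmert--Stein theorem, applied to a hyperplane section, it extends to a \(\Gamma\)-equivariant line bundle \(L\) on \(X\).
This bundle is ample, since \(X\) has Picard number one.
By normality, the section ring of \(W\) is \(\bigoplus_kH^0(X,L^k)^\Gamma\), so \(W=\Gamma\backslash X\).
\end{proof}

\section{Manifolds with wild curves}\label{sec:wild}

We prove Theorem~\ref{thm:wild}.

\begin{proof}
Choose a maximal torus and a Borel subgroup in \(H\).
Let \(\mu\) be the sum of the fundamental weights of those simple roots which are not roots of the Levi factor of \(H\).
Embed \(X\subset\PP(V)\), where \(V\) is the irreducible \(\fg\)-module of highest weight \(\mu\).
Say that the weight \(\mu-\sum n_i\alpha_i\), with \(\alpha_i\) the simple roots, has \emph{depth} \(\sum n_i\).
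Split \(V=V_{\le1}\oplus V_{\ge2}\) by depth, and put
\[
A=X\cap\PP(V_{\le1}),\qquad A'=X\cap\PP(V_{\ge2}),\qquad X^\circ=X\setminus(A\cup A').
\]

The set \(A\) is a union of Schubert cells, and \(A'\) is a union of opposite cells.
Take a torus fixed point whose cell has dimension \(\ell\), so that its opposite cell has codimension \(\ell\).
Its weight has depth at least \(\ell\), because each reflection in a reduced word for the minimal coset representative lowers the weight.
By the choice of \(\mu\), the depth equals \(\ell\) when \(\ell\le1\).
So \(A\) is the connected union of the \(b_2(X)\) Schubert curves, and \(A'\) has codimension at least two.
As \(\dim X\ge3\), the set \(X^\circ\) is big, and hence simply connected.

Take an element \(\gamma\) of the torus on which all simple roots equal \(1/2\).
Up to a scalar, it multiplies vectors of depth \(j\) by \(2^j\).
Choose a Hermitian norm for which the weight spaces are orthogonal.
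The function
\[
\varphi=\log\frac{|v_{\ge2}|}{|v_{\le1}|}\colon X^\circ\to\mathbb R
\]
is proper, and \(\varphi\circ\gamma-\varphi\) is bounded above and is at least \(\log2\).
So \(\gamma\) generates a free, proper and cocompact action of \(\ZZ\).
Let \(M=\ZZ\backslash X^\circ\), with the flat geometry induced from \(X\).

Any two points of \(X^\circ\) lie on a rational curve in \(X\) on which all summands of \(TX\) have degree at least two.
A general deformation fixing the two points misses \(A\cup A'\), as that set has codimension at least two \cite[II.3.7]{Kollar96}.
This proves (1).

Suppose that the geometry drops to the model \(G/H'\), with \(H'\supsetneq H\).
The fibers of the drop are compact and simply connected, so \(X^\circ\) is a union of fibers of \(X\to G/H'\).
Then so is \(A\), since \(A\) and \(A'\) are disjoint.
Being a connected curve, \(A\) is a single fiber, and so is irreducible.
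Thus \(b_2(X)=1\), which forces \(H'=G\) and \(A=X\), a contradiction.
By Theorem~\ref{thm:any}, no rational curve in \(M\) is tame.
\end{proof}

There need not be any quotient by rational curves at all.
Take an elliptic curve \(C\), and let the generator of \(\ZZ\) act on \(X^\circ\times C\) by \(\gamma\) and by a translation with dense orbits.
The quotient is compact, and has a flat geometry modelled on \(X\times C\).
Its rational envelopes are the images of the sets \(X^\circ\times\{x\}\), each of which is a dense immersed hypersurface.

\section{Relation to the literature}

The closest result is the theorem of Biswas and McKay \cite[Theorem 2]{BM}, for compact tame manifolds.
Later work on classification \cite{BM24,McKay} uses it in that form.
Their proof obtains the new structure group from the compactness of the rational envelopes, which is not available to us.
Their observation that the base inherits the Fujiki, K\"ahler and projective properties applies unchanged to Theorem~\ref{thm:any} when \(M\) is compact.
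On big open subsets of rationally connected projective manifolds, Biswas and Dumitrescu \cite{BD} proved flatness, even for branched and transverse geometries.

The vanishing of curvature in Lemma~\ref{lem:algebra}(4) goes back to Hwang and Mok \cite{HM} and to \cite{BM}.
The resulting local drop is due to \v{C}ap \cite{Cap}.
Chains of curves in noncompact algebraic homogeneous spaces were studied by Bien, Borel and Koll\'ar \cite{BBK} and by Koll\'ar \cite{Kollar13}, who show that they generate a subgroup.
Our argument about hypersurfaces in Lemma~\ref{lem:big} follows \cite{Kollar13}.
The finiteness in Proposition~\ref{prop:proper} adapts the usual proof that rationally connected varieties have finite fundamental group \cite{Campana91}.

Compact quotients of domains in flag varieties, containing ample rational curves and having infinite fundamental group, are well known for various models.
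They include the Schottky quotients of Nori \cite{Nori} and of Miebach and Oeljeklaus \cite{MO}, and the quotients of nonclassical flag domains studied by Griffiths, Robles and Toledo \cite{GRT}.
The point of Theorem~\ref{thm:wild} is that one construction covers every flag variety of dimension at least three.
Its domain \(X^\circ\) is of the type studied by Bia{\l}ynicki-Birula and Sommese \cite{BBS}.
All of these examples show that \cite[Corollary 3]{BM}, which deduces homogeneity from a Cartan geometry and an ample rational curve on a compact manifold, needs a further hypothesis.
By Theorem~\ref{thm:any}, it suffices that the ample curve be tame, and compactness then follows.

\end{document}
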